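\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}_n}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ses}{\mathcal{S}}
\newcommand{\Ophi}{\mathcal{O}_\phi}
\newcommand{\Fp}{\mathcal{F}^p_\phi}
\newcommand{\Ft}{\mathcal{F}^2_\phi}
\newcommand{\Aphi}{\mathcal{A}_\phi(\C^n)}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ess}[1]{\|#1\|_{\mathrm e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

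\title[Localization and compactness without translations]{Localization and Compactness without Translations in Bergman and Fock Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on every generalized Bargmann-Fock space $\Fp$, $1\le p\le\infty$, a norm limit of weakly localized operators is compact if and only if its Berezin transform vanishes at infinity, and that these norm limits are exactly the norm limits of Toeplitz operators. For sufficiently localized operators we find the sharp bound for the essential norm in terms of the Berezin transform. The compactness and density theorems are also proved for non-radially weighted Bergman spaces on the ball and for the Bergman space of every bounded convex domain. On a bounded domain with bounded intrinsic geometry, the Berezin transform detects compactness in the Toeplitz algebra exactly when the Bergman metric has Yu's property A. We construct such a domain in $\C^4$ on which it does not.
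\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The generalized Bargmann-Fock space $\Fp$ consists of the entire functions $f$ on $\C^n$ with $fe^{-\phi}\in L^p(\C^n,dv)$. Here $\phi\in C^2(\C^n)$ is real valued and, for some $c,\gamma>0$,
\begin{equation}\label{phi}
c|v|^2\le\sum_{j,k}\frac{\partial^2\phi}{\partial z_j\partial\overline z_k}(z)\,v_j\overline v_k\le\gamma^2|v|^2,\qquad z,v\in\C^n .
\end{equation}
The classical space has $\phi(z)=|z|^2/2$. Let $K_z$ be the reproducing kernel of $\Ft$, let $k_z=K_z/\|K_z\|$, and let $P$ be the orthogonal projection onto $\Ft$. The Berezin transform of an operator $T$ is
$$\widetilde T(z)=\ip{Tk_z}{k_z}.$$
The Toeplitz algebra is the norm closed algebra generated by the Toeplitz operators $T_uf=P(uf)$, where symbols $u$ are always taken in $L^\infty$. We use the same terms on Bergman spaces, and write $\ess{T}$ for the essential norm.

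Extending a theorem of Axler and Zheng \cite{AZ}, Su\'arez \cite{Sua} showed that an element of the Toeplitz algebra on the Bergman space of the ball is compact if its Berezin transform vanishes at the boundary. Bauer and Isralowitz \cite{BI} did the same on the classical Fock space. There Xia and Zheng \cite{XZ} replaced membership in the Toeplitz algebra by the condition that $T$ be sufficiently localized, which after normalization reads
\begin{equation}\label{SL}
|\ip{Tk_z}{k_w}|\le(1+|z-w|)^{-\beta}\qquad\text{for some }\beta>2n .
\end{equation}
Isralowitz, Mitkovski and Wick \cite{IMW} then introduced a larger class. Put
$$\eta_T(r)=\sup_{z\in\C^n}\int_{|w-z|\ge r}\bigl(|\ip{Tk_z}{k_w}|+|\ip{Tk_w}{k_z}|\bigr)\,dv(w).$$

\begin{definition}
A bounded operator $T$ on $\Ft$ is \emph{weakly localized}, written $T\in\Aphi$, if $\eta_T(0)<\infty$ and $\eta_T(r)\to0$ as $r\to\infty$. It then acts boundedly on $\Fp$ for all $1\le p\le\infty$ by $Tf(z)=\ip{f}{T^*K_z}$.
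\end{definition}

For $1<p<\infty$ and $T$ in the norm closure of $\Aphi$, it is shown in \cite[Theorem 1.2]{IMW} that
\begin{equation}\label{old}
\ess{T}\le C\limsup_{|z|\to\infty}\sup_{|w-z|<r}|\ip{Tk_z}{k_w}|,
\end{equation}
where $r$ and $C$ depend on $T$. Hu, Lv and Wick \cite{HLW} obtained related criteria for $p\le1$. The step from \eqref{old} to the Berezin transform is made in \cite{I,IMW} with translation operators, which general weights do not have. In \cite[Section 4]{IMW} it is asked whether these operators are needed, what their role is, and whether the theory extends to the weighted Bergman spaces of \cite{BO}. Translations also underlie Xia's theorem \cite{X} that weakly localized operators on the classical Hilbert spaces are norm limits of Toeplitz operators, and its extensions to $p\ne2$ \cite{F,WZ} and to bounded symmetric domains \cite{D}.

We have three goals. The first is to prove both the compactness theorem and the density theorem for all weights \eqref{phi}.

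\begin{thm}\label{mainFock}
Let $1\le p\le\infty$. On $\Fp$, the norm closure of $\Aphi$, the Toeplitz algebra, and the norm closure of $\{T_u:u\in L^\infty\}$ coincide. An operator $T$ in this algebra is compact if and only if $\widetilde T(z)\to0$ as $|z|\to\infty$. If $1<p<\infty$, the algebra contains all compact operators.
\end{thm}

The second is to replace \eqref{old} by an estimate in terms of the Berezin transform, with constants that do not depend on $T$.

\begin{thm}\label{mainEss}
Let $1\le p\le\infty$ and $0<b<1$. Suppose that $T\in\Aphi$ satisfies $|\ip{Tk_z}{k_w}|\le1$ for all $z,w$, and $\limsup_{|z|\to\infty}|\widetilde T(z)|\le b$. Then on $\Fp$
\begin{equation}\label{essgen}
\ess{T}\le C_\phi\Bigl(\eta_T(r)+r^{2n}e^{-(\sqrt{\log(1/b)}-\gamma r)^2}\Bigr),\qquad 0<\gamma r\le\sqrt{\log(1/b)} .
\end{equation}
In particular, if $T$ satisfies \eqref{SL}, then
\begin{equation}\label{essSL}
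\ess{T}\le C_{\phi,\beta}\Bigl(\log\frac eb\Bigr)^{-(\beta-2n)/2}.
\end{equation}
For all $\phi$, $p$, $\beta$ and $b$, the bound \eqref{essSL} is attained up to a factor depending only on $\phi$ and $\beta$.
\end{thm}

The third goal is to treat Bergman spaces, and to find out what takes the place of translations. We call $T$ \emph{localized} if $TP$ is a norm limit of integral operators whose normalized kernels are bounded and supported within a bounded distance of the diagonal (see Definition \ref{defloc}). This includes all norm limits of the weakly localized operators of \cite{IMW}.

On the unit ball $\B$ put $\lambda(z)=-\log(1-|z|^2)$, and let $\psi\in C^2(\B)$ be real with $i\partial\db\psi\approx i\partial\db\lambda$. For real $s$, let $L^p_{\psi,s}$ consist of the $f$ with $fe^{-\psi}\in L^p(\B,(1-|z|^2)^{s-1}dv)$, and let $A^p_{\psi,s}$ be its subspace of holomorphic functions. The space $A^2_{\psi,0}$ is of the type studied by Berndtsson and Ortega-Cerd\`a \cite{BO}, and it defines $k_z$ and $P$. The choice $\psi=\lambda/2$, $s=1-p/2$ gives the classical space $A^p$, so the next result contains \cite[Theorem 1.5]{IMW}.

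\begin{thm}\label{mainBall}
Let $1<p<\infty$, and suppose that the integral operator $P$ is a bounded projection of $L^p_{\psi,s}$ onto $A^p_{\psi,s}$, as it always is for $p=2$, $s=0$. A bounded operator $T$ on $A^p_{\psi,s}$ is compact if and only if it is localized and $\widetilde T(z)\to0$ as $|z|\to1$. Every localized operator is a norm limit of Toeplitz operators. On $A^2_{\psi,0}$, the localized operators form exactly the Toeplitz algebra.
\end{thm}

Following Zimmer \cite{Z}, a domain has \emph{bounded intrinsic geometry} if it carries a complete K\"ahler metric $\omega$ with bounded sectional curvature and positive injectivity radius, and a real $C^2$ function $\lambda$ such that $i\partial\db\lambda\approx\omega$ and $|\partial\lambda|_\omega$ is bounded. Examples are bounded convex domains, bounded homogeneous domains, strongly pseudoconvex domains, and pseudoconvex domains of finite type in $\C^2$. Yu's property A is a weak form of amenability for metric spaces (see Definition \ref{defA}).

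\begin{thm}\label{mainDom}
Let $\Omega\subset\C^n$ be a bounded domain with bounded intrinsic geometry, and let $\mathcal T$ be the Toeplitz algebra of the unweighted Bergman space $A^2(\Omega)$.
\begin{itemize}
\item[(a)] $\mathcal T$ is the set of localized operators, and the Toeplitz operators are norm dense in it.
\item[(b)] The equality
\begin{equation}\label{crit}
\{T: T\text{ is compact}\}=\{T\in\mathcal T:\widetilde T(z)\to0\text{ as }z\to\partial\Omega\}
\end{equation}
holds if and only if the Bergman metric of $\Omega$ has property A.
\item[(c)] The equality \eqref{crit} holds for every bounded convex domain. It fails for some bounded domain in $\C^4$ with bounded intrinsic geometry.
\end{itemize}
\end{thm}

No boundary regularity is assumed here. Wang and Xia \cite{WX} proved the compactness criterion on smoothly bounded strongly pseudoconvex domains. Hagger \cite{H} proved it on bounded symmetric domains by means of band-dominated operators, a point of view that we adopt. Dewage's density theorem \cite{D} restricts the weight in a way that excludes, for example, the unweighted space of the $2\times2$ matrix ball, which is covered by (a). For radial weights on the disc, Li and Wang \cite{LW} recently gave a translation-free proof of the criterion for a single Toeplitz operator and weights of class $\widehat{\mathcal D}$, and Duan, Hong, Wang and Wang \cite{DHWW} studied weak localization for the class $\mathcal D$. The criterion was known to fail for unbounded symbols \cite{BC,L}, and for a product of Toeplitz operators with a particular radial weight \cite{LW}.

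The paper is organized as follows. Section \ref{General} proves the density and compactness theorems on a manifold of bounded geometry. Theorems \ref{mainBall} and \ref{mainDom} are proved in Section \ref{Bergman}, and Theorems \ref{mainFock} and \ref{mainEss} in Section \ref{Fock}. Section \ref{Conc} lists what remains open.

\section{Bounded Geometry Case}\label{General}

Let $X$ be a connected noncompact complex manifold of dimension $n$ with a complete Hermitian metric $\omega$. Write $d$ for the distance, $D(x,r)$ for the open balls and $\mu$ for the volume measure. Let $\phi$ be a continuous real function on $X$. Our first assumption is the following.
\begin{itemize}
\item[(G)] There is $C_0\ge1$ such that for each $x\in X$ there are a holomorphic embedding $\Phi_x:\B\to X$ with $\Phi_x(0)=x$ and a holomorphic function $h_x$ on $\B$ satisfying
$$C_0^{-1}|v|\le|\Phi_x'(\zeta)v|_\omega\le C_0|v|,\qquad|\phi(\Phi_x(\zeta))-\re h_x(\zeta)|\le C_0 .$$
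\end{itemize}
Comparing lengths of paths gives
\begin{equation}\label{balls}
D(x,s/C_0)\subset\Phi_x(s\B)\subset D(x,C_0s),\qquad0<s\le1 .
\end{equation}
So each ball of radius $1/(2C_0)$ is covered by a bounded number of balls of half that radius. Iterating this along geodesics, we see that for each $r>0$ the volume $\mu(D(x,r))$ is bounded above and below, uniformly in $x$. Fix a maximal $1$-separated set $\{a_j\}$ and a Borel partition $\{X_j\}$ of $X$ with $X_j\subset D(a_j,1)$. For each $r$, the balls $D(a_j,r)$ have bounded overlap.

It is convenient to absorb the weight into the functions. Let $\Ophi$ be the set of $f$ such that $fe^\phi$ is holomorphic. Let $\Ses$ be the set of $F$ on $X\times X$ such that $F(x,y)e^{\phi(x)+\phi(y)}$ is holomorphic in $x$ and antiholomorphic in $y$. Cover $X$ by countably many sets $\Phi_a(\frac12\B)$, and use the mean value property over balls of radius $1/4$ in these charts. This gives a bounded, jointly measurable function $e_x(y)$, with $e_x$ supported in $D(x,C_0)$, such that
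\begin{equation}\label{mean}
f(x)=\ip{f}{e_x}:=\int_Xf\,\overline{e_x}\,d\mu,\qquad f\in\Ophi .
\end{equation}
Let $P$ be the orthogonal projection of $L^2(\mu)$ onto $\Ophi\cap L^2(\mu)$. The reproducing kernel of this space is $\kappa_x=Pe_x$, and $\kappa_x(x)=\|\kappa_x\|_2^2$ is bounded.

Fix $1\le p\le\infty$, with conjugate exponent $p'$, and a positive continuous function $m$ such that $m(x)\le C_r\,m(y)$ whenever $d(x,y)\le r$. Let $L^p_m$ be the space with norm $\|mf\|_{L^p(\mu)}$, and put $\HH=\Ophi\cap L^p_m$. Our second assumption is the following.
\begin{itemize}
\item[(P)] We have $\inf_x\kappa_x(x)>0$, each $\kappa_x$ lies in $L^{p'}_{1/m}$, and $Pf(x)=\ip{f}{\kappa_x}$ defines a bounded projection of $L^p_m$ onto $\HH$.
\end{itemize}
Both assumptions are in force throughout this section.

By \eqref{mean} and (P), $\kappa_y$ has norm $\lesssim m(y)$ in $L^p_m$ and norm $\lesssim1/m(y)$ in $L^{p'}_{1/m}$. By Cauchy's formula, $y\mapsto e^{\phi(y)}\kappa_y$ is therefore antiholomorphic with values in either space. If $g$ is bounded with compact support, then $Pg=\int g(y)\kappa_y\,d\mu(y)$ in both spaces. Hence
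\begin{equation}\label{dual}
\ip{Pf}{g}=\ip{f}{Pg}\quad(f\in L^p_m),\qquad\|Pg\|_{L^{p'}_{1/m}}\le\|P\|\,\|g\|_{L^{p'}_{1/m}} .
\end{equation}
The \emph{kernel} of a bounded operator $T$ on $\HH$ is $t(x,y)=(T\kappa_y)(x)$. It belongs to $\Ses$, and for $g$ as above
\begin{equation}\label{kernel}
|t(x,y)|\lesssim\|T\|\frac{m(y)}{m(x)},\qquad TPg(x)=\int_Xt(x,y)g(y)\,d\mu(y).
\end{equation}
The Berezin transform is $\widetilde T(x)=t(x,x)/\kappa_x(x)$, so $|\widetilde T(x)|\approx|t(x,x)|$.

\begin{definition}\label{defloc}
A \emph{band operator} is an integral operator $B$ whose kernel $B(x,y)$ is bounded, measurable, and zero for $d(x,y)>r$, for some $r$ called its width. Let $\RR$ be the norm closure of the algebra of band operators on $L^p_m$. A bounded operator $T$ on $\HH$ is \emph{localized} if $TP\in\RR$.
\end{definition}

The localized operators form a closed algebra. By \eqref{kernel}, the truncation of $t$ to $\{d(x,y)\le r\}$ is the kernel of a band operator. The weak localization conditions of \cite{IMW} say that the remaining part of $t$ passes the Schur test with a constant that tends to $0$ as $r\to\infty$ (see the proof of \cite[Proposition 2.5]{IMW}). So they imply that $T$ is localized.

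The following lemma replaces the translation operators.

\begin{lm}\label{UC}
For all $R,\epsilon>0$ there is $C$ such that, for all $a\in X$ and $F\in\Ses$,
$$\sup_{D(a,R)^2}|F|\le\epsilon\sup_{D(a,R+C_0)^2}|F|+C\int_{D(a,C_0)}|F(x,x)|\,d\mu(x).$$
\end{lm}

\begin{proof}
If not, there are $o_j\in X$ and $F_j\in\Ses$ with
$$\sup_{D(o_j,R+C_0)^2}|F_j|=1,\qquad\sup_{D(o_j,R)^2}|F_j|>\epsilon,\qquad\int_{D(o_j,C_0)}|F_j(x,x)|\,d\mu\to0 .$$
For any sequence $(x_j,y_j)\in D(o_j,R)^2$, consider on $\B\times\B$ the functions
$$G_j(z,w)=F_j(\Phi_{x_j}(z),\Phi_{y_j}(w))\,e^{\phi(\Phi_{x_j}(z))-h_{x_j}(z)}\,e^{\phi(\Phi_{y_j}(w))-\overline{h_{y_j}(w)}} .$$
By (G), the exponential factors are bounded above and below in modulus. So the $G_j$ are uniformly bounded and holomorphic in $(z,\overline w)$, and they form a normal family. Call the sequence $(x_j,y_j)$ \emph{null} if $G_j\to0$ locally uniformly.

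The sequence $(o_j,o_j)$ is null. Indeed, every subsequential limit of its $G_j$ vanishes for $z=w$, and a holomorphic function of $(z,\overline w)$ with this property is zero.

Now let $(x_j,y_j)$ be null, and let $(x_j',y_j')\in D(o_j,R)^2$ satisfy $d(x_j,x_j')\le1/(4C_0)$ and $d(y_j,y_j')\le1/(4C_0)$. With $s=1/(4C_0^2)$, \eqref{balls} gives $\Phi_{x_j'}(s\B)\subset\Phi_{x_j}(\frac12\B)$, and likewise for $y_j'$. So every limit function for $(x_j',y_j')$ vanishes on $s\B\times s\B$, and hence everywhere. Thus $(x_j',y_j')$ is null.

Moving along minimizing geodesics from $o_j$ in $\lceil4C_0R\rceil$ steps, we find that every sequence in $D(o_j,R)^2$ is null. In particular $F_j(x_j,y_j)\to0$ for every such sequence, which is a contradiction.
\end{proof}

We first use the lemma in dual form. Berger and Coburn \cite{BC} used duality and the injectivity of the Berezin transform to approximate compact operators by Toeplitz operators. The next proposition is a local and uniform version of that idea.

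\begin{prop}\label{approx}
For every band operator $B$ and every $\epsilon>0$ there is $u\in L^\infty(X)$ such that
$$|\ip{Bf-uf}{g}|\le\epsilon\,\|f\|_{L^p_m}\|g\|_{L^{p'}_{1/m}},\qquad f\in\HH,\quad g\in\Ophi\cap L^{p'}_{1/m}.$$
\end{prop}

\begin{proof}
Let $B$ have width $r$. Put $R=r+1$ and $D_j=D(a_j,R+C_0)$. For $F\in\Ses$ define
$$\Lambda_j(F)=\int_{X_j}\int_XB(x,y)F(y,x)\,d\mu(y)\,d\mu(x).$$
Then $|\Lambda_j(F)|\lesssim\sup_{D(a_j,R)^2}|F|$, uniformly in $j$. Given $\delta>0$, Lemma \ref{UC} provides $C_\delta$, independent of $j$, such that
$$|\Lambda_j(F)|\le\delta\sup_{D_j^2}|F|+C_\delta\int_{D(a_j,C_0)}|F(x,x)|\,d\mu(x).$$
Embed $\Ses$ in $\Ses\oplus L^1(D(a_j,C_0))$ by pairing $F$ with its restriction to the diagonal. By the Hahn--Banach theorem, $\Lambda_j$ extends to a functional dominated by the seminorm $(F,\varphi)\mapsto\delta\sup_{D_j^2}|F|+C_\delta\|\varphi\|_1$. On the second summand the extension is integration against a function $u_j$, which vanishes outside $D(a_j,C_0)$ and has $\|u_j\|_\infty\le C_\delta$. Hence
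$$\Bigl|\Lambda_j(F)-\int_Xu_j(x)F(x,x)\,d\mu(x)\Bigr|\le\delta\sup_{D_j^2}|F|,\qquad F\in\Ses .$$
By bounded overlap, $u=\sum_ju_j$ is bounded. Take $F(y,x)=f(y)\overline{g(x)}$ and sum over $j$. With $D_j'=D(a_j,R+2C_0)$, formula \eqref{mean} and H\"older's inequality give
\begin{align*}
|\ip{Bf-uf}{g}|&\le\delta\sum_j\sup_{D_j}|f|\,\sup_{D_j}|g|\\
&\lesssim\delta\sum_j\|mf\|_{L^p(D_j')}\|g/m\|_{L^{p'}(D_j')}\lesssim\delta\,\|f\|_{L^p_m}\|g\|_{L^{p'}_{1/m}} .
\end{align*}
The implied constants do not depend on $\delta$, so it remains to take $\delta$ small.
\end{proof}

\begin{thm}\label{density}
Every localized operator is a norm limit of Toeplitz operators. If $P\in\RR$, then the set of localized operators, the Toeplitz algebra, and the norm closure of $\{T_u:u\in L^\infty\}$ coincide.
\end{thm}

\begin{proof}
Let $T$ be localized. Choose a band operator $B$ with $\|TP-B\|<\epsilon$, and choose $u$ as in Proposition \ref{approx}. On $\HH$ we have $\|T-PB\|\le\epsilon\|P\|$. For $f\in\HH$ and bounded $g$ of compact support, \eqref{dual} gives
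$$|\ip{PBf-T_uf}{g}|=|\ip{Bf-uf}{Pg}|\le\epsilon\|P\|\,\|f\|_{L^p_m}\|g\|_{L^{p'}_{1/m}} .$$
Such $g$ determine the norm of $L^p_m$, so $\|T-T_u\|\le2\epsilon\|P\|$.

If $P\in\RR$, then $T_uP=PuP\in\RR$ for all $u\in L^\infty$. So the closed algebra of localized operators contains the Toeplitz algebra, and the second assertion follows from the first.
\end{proof}

We turn to compactness, beginning with the easy direction.

\begin{prop}\label{easy}
If $T$ is compact and localized, then $\widetilde T$ vanishes at infinity. If $1<p<\infty$, every compact operator on $\HH$ is localized.
\end{prop}

\begin{proof}
Let $L_0$ be the closure of the compactly supported functions in $L^p_m$. The functions $T\kappa_x/m(x)=TPe_x/m(x)$ lie in a compact subset of $L_0$. The functionals $f\mapsto m(x)\ip{f}{e_x}$ are uniformly bounded and tend to $0$ pointwise on $L_0$ as $x\to\infty$. So they tend to $0$ uniformly on that subset, and $t(x,x)\to0$.

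For $1<p<\infty$, a compact operator on $L^p_m$ is a norm limit of finite rank operators with bounded, compactly supported kernels. This proves the second assertion.
\end{proof}

\begin{definition}\label{defA}
A metric space has \emph{property A} if for all $r,\epsilon>0$ there are $R<\infty$ and a map $x\mapsto\xi_x$ into the unit sphere of a Hilbert space such that $\|\xi_x-\xi_y\|<\epsilon$ when $d(x,y)\le r$, and $\ip{\xi_x}{\xi_y}=0$ when $d(x,y)>R$.
\end{definition}

For discrete spaces of bounded geometry this is equivalent to Yu's original definition \cite{Tu}. The property clearly pulls back under coarse embeddings. In particular, $X$ has it if and only if a maximal $\rho$-separated subset has it, for any given $\rho>0$. Its use in the next proof follows the standard argument that ghost operators are compact \cite[Proposition 11.43]{R}.

\begin{thm}\label{compact}
Suppose that $X$ has property A. If $T$ is localized and $\widetilde T$ vanishes at infinity, then $T$ is compact.
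\end{thm}

\begin{proof}
By \eqref{kernel}, $t$ is bounded on $D(a,R+C_0)^2$ uniformly in $a$. Applying Lemma \ref{UC} with arbitrarily small $\epsilon$ gives
\begin{equation}\label{ghost}
\lim_{a\to\infty}\sup_{D(a,R)^2}|t|=0\qquad\text{for every }R .
\end{equation}
Choose a band operator $B$ such that $Q=TP-B$ has norm less than $\epsilon$. Choose $\xi$ as in Definition \ref{defA} and put $\theta(x,y)=\ip{\xi_y}{\xi_x}$. We can arrange that $\xi$ is constant on each $X_j$, and that the operator with kernel $(1-\theta(x,y))B(x,y)$ has norm less than $\epsilon$.

If $f$ is bounded with compact support, then $f\xi$ takes values in a finite dimensional Hilbert space. By \eqref{kernel},
$$\int_X\theta(x,y)\bigl(t(x,y)-B(x,y)\bigr)f(y)\,d\mu(y)=\ip{Q(f\xi)(x)}{\xi_x},$$
where $Q$ acts on each coordinate. By the Marcinkiewicz--Zygmund theorem, $Q$ has the same norm on Hilbert space valued functions. So the band operator with kernel $\theta(t-B)$ has norm at most $\epsilon$, and $TP$ is within $2\epsilon$ of the band operator with kernel $\theta t$.

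By \eqref{ghost}, the latter is a norm limit of operators with bounded, compactly supported kernels. These are compact from $\HH$ to $L^p_m$ by Montel's theorem. Since $\epsilon$ is arbitrary, $T$ is compact.
\end{proof}

For the converse we use a theorem of Roe and Willett \cite[Theorem 1.3]{RW}. Let $Z$ be a metric space without property A in which, for each $r$, the balls of radius $r$ have bounded cardinality. Then there is a noncompact operator on $\ell^2(Z)$ that is a norm limit of matrices supported within a bounded distance of the diagonal, and whose entries tend to $0$ at infinity in $Z\times Z$.

\begin{thm}\label{converse}
Let $p=2$ and $m=1$, and suppose that $P\in\RR$. If $X$ does not have property A, then there is a noncompact localized operator whose Berezin transform vanishes at infinity.
\end{thm}

\begin{proof}
Put $c_1=\inf_x\kappa_x(x)$ and $C_1=\sup_x\|e_x\|_2^2$. Choose a band operator $B$, of width $r$, with $C_1\|P-B\|<c_1/4$. Let $Z$ be a maximal $(r+3C_0)$-separated subset of $X$. Define $W:\ell^2(Z)\to L^2(\mu)$ by $W\delta_z=e_z$, and put $V=PW$. The $e_z$ have disjoint supports, so $\|W\|^2\le C_1$.

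The matrix $W^*BW$ is diagonal. It lies within $c_1/4$ of $V^*V=W^*PW$, whose diagonal entries are $\kappa_z(z)\ge c_1$. Hence $V^*V$ is invertible.

Let $S$ be the operator on $\ell^2(Z)$ given by the Roe--Willett theorem, and let $T=VSV^*$ on $\HH$. Then $T$ is not compact, because $V^*TV=(V^*V)S(V^*V)$. It is localized, because $WSW^*\in\RR$ and $TP=P(WSW^*)P$. Finally,
$$t(x,x)=\ip{SW^*Pe_x}{W^*Pe_x}.$$
If we replace $P$ here by a band operator, the expression tends to $0$ as $x\to\infty$, since it involves only a bounded number of entries of $S$, all indexed by points within a fixed distance of $x$. As $P\in\RR$, it follows that $t(x,x)\to0$.
\end{proof}

\section{Bergman Space Case}\label{Bergman}

We now verify the hypotheses of Section \ref{General}. The first lemma is standard; compare \cite{SV}.

\begin{lm}\label{potential}
If $\phi\in C^2(2\B)$ is real and $|\partial\db\phi|\le M$, then $|\phi-\re h|\le C_nM$ on $\B$ for some holomorphic function $h$.
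\end{lm}

\begin{proof}
The Poincar\'e lemma gives a real $1$-form $\alpha$ with $d\alpha=i\partial\db\phi$ and $|\alpha|\lesssim M$. Its $(0,1)$ part is $\db$-closed. By H\"ormander's theorem it equals $\db u$ for some $u$ with $\|u\|_{L^2(2\B)}\lesssim M$. The Bochner--Martinelli formula, applied to a cutoff of $u$, gives $|u|\lesssim M$ on $\B$. Since $d\alpha=2i\partial\db\im u$, the function $\phi-2\im u$ is pluriharmonic.
\end{proof}

We will use Berndtsson's form of the Donnelly--Fefferman estimate \cite{B}. Let $X\subset\C^n$ be a bounded pseudoconvex domain, let $\vartheta$ be plurisubharmonic, and let $0<\delta<1$. Let $\lambda\in C^2(X)$ be strictly plurisubharmonic with $i\partial\lambda\wedge\db\lambda\le i\partial\db\lambda$. Then each $\db$-closed $(0,1)$-form $\alpha$ for which the right side below is finite equals $\db u$ for some $u$ with
\begin{equation}\label{DF}
\int_X|u|^2e^{\delta\lambda-\vartheta}\,dv\le C_\delta\int_X|\alpha|^2_{i\partial\db\lambda}\,e^{\delta\lambda-\vartheta}\,dv .
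\end{equation}
This will take the place of the Rudin--Forelli estimates.

\begin{prop}\label{gap}
Let $X,\vartheta,\delta,\lambda$ be as above. Suppose that \textup{(G)} holds, that $i\partial\db\lambda\approx\omega$, and that $e^{-2\phi}d\mu=e^{\delta\lambda-\vartheta}dv$. Then $\inf_x\kappa_x(x)>0$, and $P\in\RR$ for $p=2$, $m=1$.
\end{prop}

\begin{proof}
Fix $x$ and write $\zeta=\Phi_x^{-1}$. Fix $\chi\in C_c^\infty(\frac12\B)$ with $0\le\chi\le1$ and $\chi=1$ on $\frac14\B$. We have $i\partial\db(-e^{-\lambda/2})\ge\frac14e^{-\lambda/2}\,i\partial\db\lambda$, and $\lambda$ is Lipschitz for $\omega$. So for a large $M$ independent of $x$, the function
$$\Gamma=\chi(\zeta)\log|\zeta|-Me^{(\lambda(x)-\lambda)/2}$$
is negative and plurisubharmonic on $X$. It is bounded, uniformly in $x$, on the support of $\alpha=\db(\chi(\zeta)e^{h_x(\zeta)})$. Solve $\db u=\alpha$ by \eqref{DF}, with $\vartheta+2n\Gamma$ in place of $\vartheta$. The singularity of $\Gamma$ forces $u(x)=0$. Thus $f=(\chi(\zeta)e^{h_x(\zeta)}-u)e^{-\phi}$ lies in $\Ophi$, with $\|f\|_2\lesssim1$ and $|f(x)|\ge e^{-C_0}$. This gives $\kappa_x(x)\gtrsim1$.

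For the second assertion we use finite propagation speed, a standard tool of coarse index theory; see \cite{MM} for an abstract treatment. Identify $L^2(\mu)$ with $L^2(e^{-2\phi}d\mu)$ through multiplication by $e^\phi$. Regard $\db$, with its maximal domain, as a closed operator from this space to the $(0,1)$-forms that are square integrable for $\omega$ and the same weight. By \eqref{DF}, $\|f-Pf\|\le C\|\db f\|$. So the spectrum of $\db^*\db$ lies in $\{0\}\cup[C^{-2},\infty)$, and $P$ is the projection onto its kernel. Consider the self-adjoint operator
$$\mathsf D=\begin{pmatrix}0&\db^*\\ \db&0\end{pmatrix}.$$
If $\rho$ is a bounded real $s$-Lipschitz function, then multiplication by $e^{\pm\rho}$ preserves the domain of $\mathsf D$, and $\|e^\rho\mathsf De^{-\rho}-\mathsf D\|\le C's$. The bounded perturbation theorem for groups gives $\|e^\rho e^{i\tau\mathsf D}e^{-\rho}\|\le e^{C's|\tau|}$. If $f$ is supported in a set $U$, the choice $\rho=s\min\{d(\cdot,U),R\}$ yields
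$$\|1_{\{d(\cdot,U)\ge R\}}e^{i\tau\mathsf D}f\|\le e^{s(C'|\tau|-R)}\|f\| .$$
Letting $s\to\infty$, we see that $e^{i\tau\mathsf D}$ enlarges supports by at most $C'|\tau|$. Therefore
$$Q_N=\frac1{2N}\int_{-N}^Ne^{i\tau\mathsf D}\,d\tau=\frac{\sin N\mathsf D}{N\mathsf D}$$
enlarges supports by at most $C'N$. As an even function of $\mathsf D$ it maps functions to functions, and there $\|Q_N-P\|\le C/N$.

Finally, let $Ef(x)=\ip{f}{e_x}$. Then $EP=P$, so $P=EPE^*=\lim_NEQ_NE^*$. Each $EQ_NE^*$ is a band operator, with kernel $\ip{Q_Ne_y}{e_x}$.
\end{proof}

\begin{prop}\label{convex}
The Bergman metric of a bounded convex domain $\Omega$ has property A.
\end{prop}

\begin{proof}
Let $E_z\subset\C^n$ be the unit ball of the Bergman metric at $z$, and let
$$I_z=\{v\in\C^n:z+\zeta v\in\Omega\text{ for all }|\zeta|\le1\}.$$
The set $I_z$ is convex and balanced. By \cite{NPZ}, $C_n^{-1}E_z\subset I_z\subset C_nE_z$. If $w-z\in\frac14I_z$, then convexity gives $I_w\supset\frac34I_z$. Hence $z-w\in\frac13I_w$, and so $I_z\supset\frac23I_w$. Thus the metric is comparable on $z+\frac14I_z$ to its value at $z$. It follows that $D(z,r_0)\subset z+\frac14I_z$ for some $r_0>0$ independent of $z$.

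Let $\Sigma$ be the group of affine maps of $\C^n$ whose linear part is upper triangular with positive diagonal. Let $\iota(z)\in\Sigma$ be the map $\zeta\mapsto z+L_z\zeta$ with $L_z\B=E_z$. Then
$$\iota(z)^{-1}\iota(w):\ \zeta\mapsto L_z^{-1}(w-z)+L_z^{-1}L_w\zeta .$$
By the first paragraph, this element lies in a fixed compact set when $d(z,w)<r_0$. By subdividing geodesics, it lies in a compact set $\Sigma_r$ when $d(z,w)\le r$.

Conversely, suppose that it lies in a given compact set. Then $w-z\in CI_z$ and $I_w\supset C^{-1}I_z$ for some $C\ge1$ depending on that set. By convexity, $I_y\supset C^{-1}I_z$ for all $y$ on the segment $[z,w]$. So the segment has bounded length, and $d(z,w)$ is bounded.

The group $\Sigma$ is solvable, hence amenable. So there is a compactly supported unit vector $\xi\in L^2(\Sigma)$ that is moved by less than $\epsilon$ under left translation by any element of $\Sigma_r$. The left translates $\xi_z=\iota(z)\xi$ satisfy Definition \ref{defA}.
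\end{proof}

\begin{proof}[Proof of Theorem \ref{mainBall}]
Take $X=\B$ with its Bergman metric, so that $d\mu$ is a constant multiple of $e^{(n+1)\lambda}dv$. Define $\phi$ by $e^{-2\phi}d\mu=e^{\lambda-2\psi}dv$. Then $\phi=\psi+n\lambda/2$ up to an additive constant. With $m=e^{(n/2-(n+s)/p)\lambda}$, multiplication by $e^{-\phi}$ identifies $A^p_{\psi,s}$ with $\HH$.

Let $\Phi_x(\zeta)=\varphi_x(\zeta/4)$, where $\varphi_x$ is an automorphism of $\B$ taking $0$ to $x$. Since $i\partial\db\phi\approx\omega$, Lemma \ref{potential} gives (G). We have $i\partial\lambda\wedge\db\lambda\le i\partial\db\lambda$, and $\vartheta=2\psi-(1-\delta)\lambda$ is plurisubharmonic for $\delta$ close to $1$. So Proposition \ref{gap} applies, and (P) holds. The ball has property A by Proposition \ref{convex}. The theorem now follows from Theorem \ref{density}, Proposition \ref{easy} and Theorem \ref{compact}.
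\end{proof}

We need three facts from \cite{Z} about a domain with bounded intrinsic geometry. It is pseudoconvex. Its Bergman metric can serve as the metric $\omega$ in the definition. For this metric there are holomorphic embeddings $\Phi_x$ of $\B$, with $\Phi_x(0)=x$, that satisfy the uniform bi-Lipschitz estimate in (G).

\begin{proof}[Proof of Theorem \ref{mainDom}]
Take $X=\Omega$ with its Bergman metric, $p=2$ and $m=1$, and define $\phi$ by $e^{-2\phi}d\mu=dv$. Then $e^{-\phi\circ\Phi_x}\approx|\det\Phi_x'|$, so (G) holds with $h_x=-\log\det\Phi_x'$. After multiplying $\lambda$ by a small constant, we have $i\partial\lambda\wedge\db\lambda\le i\partial\db\lambda$. Proposition \ref{gap}, with $\delta=1/2$ and $\vartheta=\lambda/2$, gives (P) and $P\in\RR$.

Now (a) is Theorem \ref{density}. Part (b) follows from (a), Proposition \ref{easy}, and Theorems \ref{compact} and \ref{converse}. Part (c) follows from (b), Proposition \ref{convex}, and Proposition \ref{example} below.
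\end{proof}

\begin{prop}\label{example}
There is a bounded domain $\Omega\subset\C^4$ with bounded intrinsic geometry whose Bergman metric does not have property A.
\end{prop}

\begin{proof}
There is a finitely generated group $G$ whose word metric does not have property A \cite{Gr,O}. Let $k$ be the number of generators, let $|g|$ be the word length, and put $M=2\log(2k+1)$. At most $e^{Mj/2}$ elements have $|g|\le j$.

Let $\pi:Y\to\C\setminus\{1,\dots,k\}$ be a connected regular covering with deck group $G$. Choose $U\Subset U'\Subset\C\setminus\{1,\dots,k\}$, each a large disc with small closed discs about the punctures removed. The surfaces $Y_0=\pi^{-1}(U)$ and $Y_1=\pi^{-1}(U')$ are connected. Fix a compact set $Q$ with $GQ=\overline{Y_0}$.

The smoothly bounded planar domains $U$ and $\D$ have bounded intrinsic geometry. The defining conditions pass to products and to coverings, so they hold on $Y_0\times\D^3$. We will show that $Y_0\times\D^3$ is biholomorphic to a bounded domain $\Omega$. This is enough: $G$ then acts properly discontinuously on $\Omega$ by isometries of the complete Bergman metric, so an orbit map is a coarse embedding of $G$, and $\Omega$ cannot have property A.

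\emph{Step 1: decaying functions.} We use $L^2$ methods on the covering, in the spirit of \cite{GHS}. Choose $\chi_0\in C_c^\infty(Y)$ with $\sum_g\chi_0(g^{-1}x)=1$ near $\overline{Y_1}$, and put $\ell(x)=\sum_g|g|\chi_0(g^{-1}x)$. Then $\ell(gx)=|g|+O(1)$ for $x$ in a compact subset of $Y_1$. The Laplacian of $\ell$ in the coordinate $\pi$ is bounded on $Y_1$, so the weight $C|\pi|^2-4M\ell$ has Laplacian at least $1$ for large $C$.

Given $x_0\in Q$, let $\chi$ be a cutoff that equals $1$ near $x_0$ and is supported in a disc in $Y_1$ on which $\pi$ is injective. H\"ormander's theorem on the open Riemann surface $Y_1$ gives $u$ with
$$\db u=\frac{\db\chi}{\pi-\pi(x_0)},\qquad\int_{Y_1}|u|^2e^{4M\ell}\,i\,d\pi\wedge d\overline\pi<\infty .$$
The function $f=\chi-(\pi-\pi(x_0))u$ is holomorphic, with $f(x_0)=1$ and $f(gx_0)=0$ for $g\ne1$. By the mean value inequality,
\begin{equation}\label{decay}
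|f(gx)|\lesssim e^{-2M|g|},\qquad\text{locally uniformly in }x\in Y_1 .
\end{equation}
By continuity and the compactness of $Q$, we obtain holomorphic functions $f_1,\dots,f_N$ satisfying \eqref{decay} such that each $x\in Q$ has an index $i$ with
\begin{equation}\label{peak}
|f_i(x)-1|+\sum_{g\ne1}|f_i(gx)|<\frac12 .
\end{equation}

\emph{Step 2: a holomorphic word length.} The sums $\sum_gf_i(gx)$ are holomorphic functions of $\pi(x)\in U'$. By \eqref{peak} they have no common zero near $\overline U$. So some combination of them, with coefficients $b_i$ holomorphic near $\overline U$, equals $1$. Put $f=\sum_i(b_i\circ\pi)f_i$ and $H(x)=\sum_g|g|f(g^{-1}x)$. Then $H$ is holomorphic on $Y_0$. Since $\sum_gf(g^{-1}x)=1$,
\begin{equation}\label{length}
\bigl|H(g_0x)-|g_0|\bigr|\le\sum_g|g^{-1}g_0|\,|f(g^{-1}g_0x)|\lesssim1,\qquad x\in Q,\quad g_0\in G .
\end{equation}

\emph{Step 3: separating the sheets.} Let $\tau_{g,i}$ be independent random vectors, uniformly distributed in the unit ball of $\C^2$. Put
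$$h(x)=\sum_{g,i}e^{M|g|}f_i(g^{-1}x)\,\tau_{g,i}.$$
By \eqref{decay}, $h:Y_1\to\C^2$ is holomorphic and $|h(gx)|\lesssim e^{M|g|}$, locally uniformly in $x$ and uniformly in the $\tau_{g,i}$.

Fix $g\ne g'$ with $|g'|\le|g|=j$, put $\Delta(x)=h(gx)-h(g'x)$, and let $0<s<1$. The coefficient of $\tau_{g,i}$ in $\Delta(x)$ is $e^{Mj}(f_i(x)-f_i(g^{-1}g'x))$. If $x\in Q$, then by \eqref{peak} it has modulus at least $e^{Mj}/2$ for some $i$. So for each $x\in Q$, the probability that $|\Delta(x)|\le2s$ is $O(s^4e^{-4Mj})$.

By Cauchy's estimate, $|\Delta'|\lesssim e^{Mj}$ near $Q$. So there is a fixed set of $O(s^{-2}e^{2Mj})$ points of $Q$ such that every value of $\Delta$ on $Q$ is within $s$ of its value at one of them. Hence the probability that $\min_Q|\Delta|\le s$ is $O(s^2e^{-2Mj})$. For each $j$ there are at most $e^{Mj}$ pairs $(g,g')$, so these probabilities sum to $O(s^2)$. For small $s$ we can therefore fix $h$ so that $|h(x)-h(y)|>s$ whenever $x,y\in Y_0$ are distinct and $\pi(x)=\pi(y)$.

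\emph{Step 4: the embedding.} By \eqref{length} we can choose $C_1$ with $C_1|e^{MH}|\ge2$ on $Y_0$. Define
$$\Psi(x,w)=\Bigl(\pi(x),\ \tfrac3s\,h(x)+(w_1,w_2),\ C_1e^{MH(x)}+w_3\Bigr),\qquad(x,w)\in Y_0\times\D^3 .$$
The bidisc has diameter less than $3$, so $\Psi$ is injective. Hence it is a biholomorphism onto a domain in $\C^4$. On that domain $z_1$ is bounded and $|z_4|\ge1$. By \eqref{length} and the bound on $h$, also $|z_2|+|z_3|\lesssim|z_4|$. The injective map $z\mapsto(z_1,z_2/z_4,z_3/z_4,1/z_4)$ carries it onto a bounded domain $\Omega$.
\end{proof}

\section{Generalized Bargmann-Fock Space Case}\label{Fock}

Now let $X=\C^n$ with the Euclidean metric, let $m=1$, and let $\phi$ satisfy \eqref{phi}. We identify $\Fp$ with $\HH$ through multiplication by $e^{-\phi}$. Lemma \ref{potential} gives (G). By \cite{SV} (see also \cite[Theorem 2.1]{I}), there is $\epsilon_0>0$ such that
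\begin{equation}\label{SVest}
|K_w(z)|\lesssim e^{\phi(z)+\phi(w)-\epsilon_0|z-w|},\qquad K_z(z)\approx e^{2\phi(z)},
\end{equation}
and $P$ is a bounded projection onto $\Fp$ for $1\le p\le\infty$. So (P) holds, and $P\in\RR$ by the Schur test. The normalized indicator functions of large balls show that $\C^n$ has property A.

If $T\in\Aphi$, then by Fubini's theorem $TP$ is the integral operator with kernel $t$ on every $L^p$. Let $B_r$ be the band operator with kernel $t(z,w)1_{\{|z-w|<r\}}$. Since $|t(z,w)|\approx|\ip{Tk_w}{k_z}|$, the Schur test gives
\begin{equation}\label{trunc}
\|TP-B_r\|_{L^p\to L^p}\le C_\phi\,\eta_T(r),\qquad1\le p\le\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainFock}]
By \eqref{trunc}, every operator in the norm closure of $\Aphi$ is localized. By \eqref{SVest}, $|\ip{T_uk_z}{k_w}|\lesssim\|u\|_\infty e^{-\epsilon_0|z-w|/2}$, so $\Aphi$ contains every $T_u$. Theorem \ref{density} now identifies the three sets. The other assertions are Proposition \ref{easy} and Theorem \ref{compact}.
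\end{proof}

For Theorem \ref{mainEss} we need a quantitative substitute for Lemma \ref{UC}.

\begin{lm}\label{strip}
Let $L>0$, and let $F\in\Ses$ satisfy $|F|\le1$ and $\limsup_{|z|\to\infty}|F(z,z)|\le e^{-L^2}$. Then
$$\limsup_{|z|\to\infty}\sup_{|w-z|\le r}|F(z,w)|\le e^{-(L-\gamma r)^2},\qquad0\le\gamma r\le L .$$
\end{lm}

\begin{proof}
Write $z=a+iyv$ and $w=a-iyv$, where $|v|=1$ and $y=|z-w|/2$. Consider
$$U(\zeta)=\log|F(a+\zeta v,a+\overline\zeta v)|+4\gamma^2(\im\zeta)^2,\qquad\zeta\in\C .$$
The first term is the logarithm of the modulus of an entire function of $\zeta$, minus $\phi(a+\zeta v)+\phi(a+\overline\zeta v)$. By \eqref{phi}, this last sum has Laplacian at most $8\gamma^2$. So $U$ is subharmonic, or identically $-\infty$.

On the strip $0\le\im\zeta\le y_0:=L/(2\gamma)$ we have $U\le L^2$. On each bounded real interval, $U\le-L^2+o(1)$ as $|a|\to\infty$, uniformly in $v$. Seen from $iy$, the lower edge of the strip has harmonic measure $1-y/y_0$. The part of that edge outside a long interval $[-N,N]$ has small harmonic measure, uniformly in $y$. Hence, uniformly in $v$ and in $0\le y\le y_0$,
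$$U(iy)\le-L^2\Bigl(1-\frac y{y_0}\Bigr)+L^2\frac y{y_0}+o(1)=-L^2+4\gamma Ly+o(1).$$
This says that $\log|F(z,w)|\le-(L-\gamma|z-w|)^2+o(1)$.
\end{proof}

The lemma cannot be improved. On the classical space $\gamma^2=1/2$, and the Weyl translation $T$ by a vector $a$ has $|\ip{Tk_w}{k_z}|=e^{-|z-w-a|^2/2}$. This gives equality throughout the range of $r$.

\begin{proof}[Proof of Theorem \ref{mainEss}]
Put $L=\sqrt{\log(1/b)}$. Lemma \ref{strip} applies to $F=t/\sup_z\kappa_z(z)$. Split the kernel of $B_r$ into its parts on $|z|\le N$ and on $|z|>N$. The first part gives an operator that is compact on $\HH$, by Montel's theorem. By the lemma and the Schur test, the second part has norm at most $C_\phi r^{2n}(e^{-(L-\gamma r)^2}+o(1))$ as $N\to\infty$. Since $T=PTP$ on $\HH$, this and \eqref{trunc} prove \eqref{essgen}.

Under \eqref{SL} we have $\eta_T(r)\lesssim(1+r)^{2n-\beta}$. Taking $r=L/(2\gamma)$ gives \eqref{essSL}.

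It remains to prove sharpness. We first construct functions with Gaussian decay. The weight $\phi-\frac c2|z|^2$ satisfies a condition of the form \eqref{phi}. Let $K^1$ be its reproducing kernel, and put
$$f_a(z)=\frac{K^1_a(z)}{K^1_a(a)}\,e^{c(z-a)\cdot\overline a+\phi(a)-\phi(z)} .$$
Then $f_a\in\Ophi$ and $f_a(a)=1$. By \eqref{SVest} for $K^1$, we have $|f_a(z)|\lesssim e^{-c|z-a|^2/2}$. Fix a cubic lattice $Z\subset\C^n$ so sparse that the matrix $J=(f_{a'}(a))_{a,a'\in Z}$ and its conjugate transpose $J^*$ are within $1/2$ of the identity on every $\ell^p(Z)$.

For large $R$, let $S$ be the matrix on $Z$ with entries $R^{-\beta}$ when $R\le|a-a'|\le2R$, and $0$ otherwise. Define
$$Tf=\sum_{a,a'\in Z}S(a,a')\ip{f}{f_{a'}}f_a,\qquad\text{so that}\qquad t(z,w)=\sum_{a,a'\in Z}S(a,a')f_a(z)\overline{f_{a'}(w)} .$$
Let $\sigma$ be the distance from $|z-w|$ to $[R,2R]$. Each nonzero term has $|z-a|+|w-a'|\ge\sigma$, so $|t(z,w)|\lesssim R^{-\beta}e^{-c\sigma^2/8}$. In particular,
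\begin{equation}\label{extremal}
|t(z,w)|\lesssim(1+|z-w|)^{-\beta},\qquad|t(z,z)|\lesssim e^{-cR^2/8},
\end{equation}
with constants that depend only on $\phi$ and $\beta$.

By \eqref{SVest}, the map $\alpha\mapsto\sum_a\alpha_a\kappa_a$ is bounded from $\ell^p(Z)$ to $\HH$. By \eqref{mean}, restriction to $Z$ is bounded from $\HH$ to $\ell^p(Z)$. Composing $T$ with these two maps gives the matrix $(t(a,a'))=JSJ^*$. Hence $\ess{T}\gtrsim\ess{S}$.

The row sums of $S$ are comparable to $R^{2n-\beta}$. So if $\alpha_1,\alpha_2,\dots$ are normalized indicator functions of large, widely separated cubes, then $\|S\alpha_i-S\alpha_j\|_p\gtrsim R^{2n-\beta}$ for $i\ne j$. This shows that $\ess{S}\gtrsim R^{2n-\beta}$.

Finally take $R=C\sqrt{\log(e/b)}$ with $C$ large. By \eqref{extremal}, a small constant multiple of $T$ satisfies \eqref{SL} and has Berezin transform bounded by $b$. Its essential norm is $\gtrsim(\log(e/b))^{-(\beta-2n)/2}$.
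\end{proof}

\section{Concluding remarks}\label{Conc}

The proofs split the implication from a vanishing Berezin transform to compactness into two parts. The local part is Lemma \ref{UC}. It needs only bounded geometry, and its dual form is the density of Toeplitz operators. The global part is property A, which is necessary by Theorem \ref{converse}. Neither part involves translation operators. For the spaces considered here, this answers the questions about their role raised in \cite[Section 4]{IMW}.

Several points are left open. For $p\ne2$, Theorem \ref{mainBall} assumes that $P$ is bounded, and identifying the whole Toeplitz algebra through Theorem \ref{density} requires $P\in\RR$. Both conditions hold on the classical spaces $A^p$, but we have not determined the $p$ and $s$ for which they hold with a general weight $\psi$. We have proved the necessity of property A only for $p=2$, and we have not considered $0<p<1$. It would also be interesting to know whether a domain as in Proposition \ref{example} exists in $\C^2$ or $\C^3$, or with smooth boundary.

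\end{document}
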